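\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\operatorname{dens}}

\title[Real Analytic Banach Manifolds]
{The Morrey--Grauert Theorem and its Failure\\ for Real Analytic Banach Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Morrey--Grauert embedding theorem does not extend to Banach manifolds, even in the presence of smooth partitions of unity. Every non-separable closed subspace $X$ of $c_0(\Gamma)$ carries a real analytic structure, compatible with its usual smooth structure, for which all analytic functions are constant. Among these model spaces separability is the exact dividing line. If $X$ is separable, then every connected metrizable analytic manifold modelled on $X$ embeds as a closed split submanifold of a Banach space and satisfies Cartan's Theorem~B for Banach valued functions. No basis or approximation property is assumed.
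\end{abstract}

\maketitle

\section{Introduction}

A real analytic manifold has no analytic partitions of unity, so it is not evident that it has any non-constant analytic function. In finite dimensions three classical theorems show that there are plenty. Every paracompact connected analytic manifold embeds in Euclidean space (Morrey \cite{Morrey}, Grauert \cite{Grauert}). The analytic structure is therefore determined, up to isomorphism, by the smooth one. And the sheaf of analytic functions has no higher cohomology, which is Cartan's Theorem~B \cite{Cartan}. We study the problem whether these theorems hold for manifolds modelled on a Banach space.

The smooth theory of such manifolds rests on smooth partitions of unity; see \cite{EE} and \cite{KM97}. These exist on $c_0(\Gamma)$ for every set $\Gamma$, by Toru\'nczyk \cite{Tor}, and hence on its closed subspaces. Analytic approximation on Banach spaces goes back to Kurzweil \cite{Kur}. For $c_0$ see \cite{Fry} and \cite{CH}, and for recent work \cite{Wang}.

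The closest earlier result is due to Patyi and Simon \cite{PS} and builds on Lempert's vanishing theorem \cite{Lem}. They prove Theorem~B for closed split analytic submanifolds of open sets in a Banach space with a countable unconditional basis. There the manifold is embedded from the start, and its model space inherits the bounded approximation property. This leaves two questions. Does an abstract analytic Banach manifold embed, at least if it has smooth partitions of unity? Is an approximation property needed for Theorem~B?

Both questions have a negative answer. We solve the embedding problem and the Cousin problem completely for model spaces $X\subseteq c_0(\Gamma)$, see Theorem~\ref{main}.

If $X$ is not separable, then all three classical theorems fail. By Theorem~\ref{exotic}, \emph{the smooth manifold $X$ has a compatible analytic structure on which every analytic function is constant}. The same structure has no non-constant function in any quasianalytic Denjoy--Carleman class. We know of no earlier example of this kind. We use that polynomials on $c_0(\Gamma)$ depend on countably many coordinates, which is also the source of Josefson's counterexample to the Levi problem \cite{Jos}.

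If $X$ is separable, then \emph{every separable analytic manifold modelled on $X$ embeds and satisfies Theorem~B}, by Theorems~\ref{embed} and~\ref{thmB}. This includes the subspaces of $c_0$ without the approximation property \cite{Davie}. The proof uses no finite rank projections of $X$ and no $\bar\partial$-equation. We solve Cousin problems on submanifolds by a series of Taylor polynomials multiplied by analytic cutoffs. As with Ehrenpreis' cutoffs \cite[8.4]{Hor}, their steepness grows with the degree. Away from the data, the solution is small on a complex neighborhood \emph{which is chosen before the data}. This makes Schwarz's alternating method converge, and it replaces the compactness used in finite dimensions.

We do not decide the embedding problem for an arbitrary separable model space.

Section~\ref{s2} constructs analytic functions on subspaces of $c_0$, and Section~\ref{s3} solves the Cousin problem on submanifolds. Section~\ref{s4} treats abstract separable manifolds. The exotic structures are built in Section~\ref{s5}, which can be read independently. Section~\ref{s6} combines the results.

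\subsection*{Notation}
Banach spaces are real unless stated otherwise, and manifolds are metrizable. \emph{Analytic} means real analytic, i.e., in charts locally the restriction of a holomorphic mapping. The sheaf of analytic mappings into a Banach space $E$ is $\mathcal A^E$. We write $\dens X$ for the least cardinality of a dense subset of $X$.

An \emph{embedding} of $M$ in a Banach space $Y$ is an analytic mapping $\iota:M\to Y$ which is a homeomorphism onto its image and whose derivative has a bounded left inverse at each point. The image is called a (split) \emph{submanifold}. By the inverse function theorem each of its points has a neighborhood $V$ in $Y$ with an analytic $\rho:V\to M$ such that $\rho\circ\iota=\mathrm{id}$ on $\iota^{-1}(V)$. So a submanifold is locally closed, and analytic mappings on it are locally restrictions of holomorphic mappings on the complexification $Y_\C$.

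In Sections \ref{s2}--\ref{s4}, $Y$ is a closed subspace of $c_0$. We give $Y_\C=Y+iY$ the sup-norm and denote the coordinates by $z_j$, $j\ge1$. The open unit ball of $Y_\C$ is $\B$. For $D\subseteq Y_\C$ we put $D_\R=D\cap Y$. If $B$ is a ball, then $\frac12B$ is the concentric ball of half the radius.

\section{Analytic functions on subspaces of $c_0$}\label{s2}

\subsection*{Gaussian steps}
For $\lambda>0$ consider the entire function
\[
\Theta_\lambda(t):=\sqrt{\lambda/\pi}\int_0^\infty e^{-\lambda(t+s)^2}\,ds .
\]
On $\R$ it decreases from $1$ to $0$, and $\Theta_\lambda(t)+\Theta_\lambda(-t)=1$. Estimating the integrand gives
\begin{equation}\label{theta}
|\Theta_\lambda(t)|\le e^{\lambda(\Im t)^2}\quad(t\in\C),\qquad
|\Theta_\lambda(t)|\le\tfrac12e^{-\lambda\Re(t^2)}\quad(\Re t\ge0).
\end{equation}
For $\delta>0$ let $\Delta(\delta):=\{t\in\C:\Re t>|\Im t|+\delta\}$. On this sector $\Re(t^2)>\delta^2$.

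The next lemma is a variant of Kurzweil's substitute for partitions of unity \cite{Kur}. The separating function $\sum_jz_j^{2j}$ of $c_0$ is unbounded on large balls, so we damp it term by term.

\begin{lemma}\label{select}
Let $D\subseteq\B$ be open, and let $S_0$ be holomorphic on $D$ with $S_0\ge0$ on $D_\R$. For $n\ge1$ let $\varepsilon_n>0$ and let $B_n$ be an open ball in $Y$ with center in $\B$. Then there are holomorphic functions $g_n$ on $D$, with $g_n\ge0$ on $D_\R$, and open sets
\[
W_0=\{z\in D:S_0(z)-1\in\Delta(1)\}\subseteq W_1\subseteq W_2\subseteq\dots\subseteq D
\]
with the following properties:
\begin{enumerate}
\item $|g_n|\le\varepsilon_n$ on $W_{n-1}\cup(D_\R\setminus B_n)$.
\item If $x\in D_\R$ lies in some $\frac12B_n$ or satisfies $S_0(x)>1$, then $x\in\bigcup_mW_m$ and $S_0(x)+\sum_ng_n(x)>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\varepsilon_n\le2^{-n-2}$. We construct $g_n$ by induction and set
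\[
S_n:=S_0+g_1+\dots+g_n,\qquad W_n:=\{z\in D:S_n(z)-1\in\Delta(2^{-n})\}.
\]
Then (1) implies $W_{n-1}\subseteq W_n$. Let $B_n$ have center $a$ and radius $r$. Put $t:=S_{n-1}-1$ and
\[
q(z):=\sum_{j\ge1}\Big(\frac{z_j-a_j}{r}\Big)^{2(j+N)}\Theta_{Cj}\big(t(z)-2^{-n}\big),
\qquad g_n:=4e^{-\lambda q}\,\Theta_\Lambda(t).
\]
Here $\lambda>0$, $N\in\mathbb N$ and $C>0$ are chosen so that
\[
4e^{-\lambda/2}\le\varepsilon_n,\qquad \lambda4^{-N}\le\tfrac14,\qquad (2/r)^2e^{-C4^{-n}}\le\tfrac12,
\]
and $\Lambda$ will be large.

Each $z^0\in D$ has a neighborhood on which $|\Im t|\le K$ for some $K$. Choose $\rho>0$ with $(2\rho/r)^2e^{CK^2}\le\frac12$. Since $z^0-a$ is a null sequence, $|z_j-a_j|<2\rho$ for all large $j$, uniformly for $\|z-z^0\|<\rho$. By \eqref{theta} the series converges uniformly near $z^0$. So $q$ and $g_n$ are holomorphic on $D$, and both are non-negative on $D_\R$.

On $W_{n-1}$ both $t$ and $t-2^{-n}$ lie in $\Delta(2^{-n})$. Hence $|q|\le(2/r)^{2N}$ there, by \eqref{theta}, and $|g_n|\le\varepsilon_n$ if $\Lambda$ is large. Let $x\in D_\R\setminus B_n$, so that $|x_j-a_j|\ge r$ for some $j$. If $t(x)\le2^{-n}$, then $q(x)\ge\frac12$ and $g_n(x)\le\varepsilon_n$. Otherwise $g_n(x)\le2e^{-\Lambda4^{-n}}$, which is at most $\varepsilon_n$ for large $\Lambda$. This proves (1).

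Let $x\in D_\R\cap\frac12B_n$. Then $q(x)\le4^{-N}$. If $S_{n-1}(x)\le1$, then $g_n(x)\ge2e^{-1/4}>1$. So $S_n(x)>1$ in any case. Whenever $S_n(x)>1$ for some $n\ge0$, we have $S_m(x)\ge S_n(x)>1+2^{-m}$ for large $m$. This proves (2).
\end{proof}

\begin{corollary}\label{sep}
Let $M\subseteq\B_\R$ be any subset.
\begin{enumerate}
\item For each locally bounded $b:M\to[0,\infty)$ there is a function $h$ with $h\ge b$ on $M$.
\item For disjoint relatively closed $A_-,A_+\subseteq M$ there is a function $\varphi$ with $\varphi<-2$ on $A_-$ and $\varphi>2$ on $A_+$.
\end{enumerate}
Here $h$ and $\varphi$ are holomorphic on an open set $D$ with $M\subseteq D\subseteq\B$, and real on $D_\R$.
\end{corollary}

\begin{proof}
Choose balls $B_n$ centered in $M$ such that the $\frac12B_n$ cover $M$. In (1) take them so that $2b\le c_n$ on $B_n\cap M$ for some constants $c_n$. In (2) take them so that none meets both $A_-$ and $A_+$, and put $c_n=5$ if $B_n$ meets $A_+$ and $c_n=-5$ otherwise. Apply Lemma~\ref{select} on $\B$ with $S_0=0$ and $\varepsilon_n=2^{-n-2}/(1+|c_n|)$. Then $\sum_nc_ng_n$ is holomorphic on $D:=\bigcup_mW_m\supseteq M$. For $x\in M$ we have
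\[
\sum_{n:\,x\notin B_n}g_n(x)\le\tfrac14,\qquad\sum_{n:\,x\in B_n}g_n(x)>\tfrac34 .
\]
So $\sum_nc_ng_n$ is the required function in both cases.
\end{proof}

\section{The Cousin problem on submanifolds}\label{s3}

Let $M\subseteq\B_\R$ be a submanifold of $Y$. Let $\varphi$ be holomorphic on an open set $D$ with $M\subseteq D\subseteq\B$, and real on $D_\R$. We put
\begin{gather*}
\Sigma:=\{x\in M:|\varphi(x)|\le1\},\qquad M^\pm:=\{x\in M:\pm\varphi(x)>-\tfrac12\},\\
W^\pm:=\{z\in D:\varphi(z)^2-1\in\Delta(1),\ \pm\Re\varphi(z)>0\}.
\end{gather*}
The open set $W^\pm$ contains all $x\in M$ with $\pm\varphi(x)>2$. It depends only on $\varphi$.

\begin{theorem}[Splitting with bounds]\label{split}
Let $E$ be a complex Banach space, $f$ an $E$-valued analytic mapping on a neighborhood of $\Sigma$ in $M$, and $\delta>0$. Then there are analytic $u^\pm:M^\pm\to E$ such that:
\begin{enumerate}
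\item $u^+-u^-=f$ on $M^+\cap M^-$.
\item On $M\cap W^\pm$, the mapping $u^\pm$ agrees with a holomorphic mapping $W^\pm\to E$ which is bounded by $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By scaling $f$ it suffices to treat $\delta=2$. We may assume that $\Sigma\ne\emptyset$.

Choose balls $B_n\subseteq Y$, with centers $a_n\in\Sigma$ and radii $r_n$, such that the $\frac12B_n$ cover $\Sigma$. Take them so small that there is a bounded holomorphic mapping $f_n$ on $\{z:\|z-a_n\|<6r_n\}$ which equals $f$ at all points of $M$ in this ball. Let $T_{n,k}$ be the Taylor polynomial of degree $k\ge1$ of $f_n$ at $a_n$. By the Cauchy estimates there is $C_n\ge1$ with
\begin{equation}\label{taylor}
\|T_{n,k}\|\le C_n^k\ \text{ on }\B,\qquad
\|T_{n,k}-f_n\|\le C_ne^{-k}\ \text{ on }\{\|z-a_n\|<2r_n\}.
\end{equation}
By \eqref{theta} there is $K_n>0$ such that
\begin{equation}\label{Kn}
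|\Theta_k(t)|\le2^{-n}e^{-k}C_n^{-k}\qquad\text{for all }k\ge1\text{ and }|t-K_n|\le1 .
\end{equation}
Put $L_n:=2^{n+1}(K_n+2)$, and apply Lemma~\ref{select} with $S_0=\varphi^2$ and $\varepsilon_n=1/(2L_n)$. Then $W_0=W^+\cup W^-$ and $M\subseteq\bigcup_mW_m$. Define $F_0:=0$ and, for $k\ge1$,
\begin{gather*}
\varphi_n:=K_n-L_ng_n,\qquad\theta_{n,k}:=\Theta_k(\varphi_n),\\
\chi_{n,k}:=\theta_{n,k}\prod_{m<n}(1-\theta_{m,k}),\qquad F_k:=\sum_n\chi_{n,k}T_{n,k}.
\end{gather*}
On $W_m$ we have $|\varphi_n-K_n|\le\frac12$ for $n>m$. By \eqref{taylor} and \eqref{Kn}, $F_k$ is holomorphic on $\bigcup_mW_m$, and
\begin{equation}\label{onW}
\|F_k\|\le e^{1-k}\quad\text{on }W_0 .
\end{equation}

\smallskip\noindent
{\bf Claim.} {\it Let $x\in M$. In the complexification of a chart of $M$ we have, uniformly on a neighborhood of $x$,
\[
F_k=O(e^{k/8}),\qquad\text{and}\qquad F_k=f+O(e^{-7k/8})\quad\text{if }|\varphi(x)|\le\tfrac12 .
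\]}

The set $J:=\{n:g_n(x)>\varepsilon_n\}$ is finite, since $x$ lies in some $W_m$. For $n\in J$ we have $x\in B_n$. On a small neighborhood of $x$ in $Y_\C$ we have $|\varphi_n-K_n|\le1$ for all $n\notin J$: for $n>m$ this holds on $W_m$, and for the remaining finitely many $n$ by continuity. We may also assume that $\sum_{n\in J}(\Im\varphi_n)^2\le\frac18$ there. By \eqref{theta} and \eqref{Kn}, all products of factors $\theta_{n,k}$ or $1-\theta_{n,k}$ with distinct indices $n$ are then $O(e^{k/8})$, with a common constant. Consequently
\[
\sum_{n\notin J}|\chi_{n,k}|\,C_n^k=O(e^{-7k/8}),\qquad
F_k=\sum_{n\in J}\chi_{n,k}f_n+O(e^{-7k/8}).
\]
This gives the first estimate.

If $|\varphi(x)|\le\frac12$, then $\sum_ng_n(x)>\frac34$. So $g_l(x)>2^{-l-1}$, and thus $\varphi_l(x)<-2$, for some $l$. Hence $|1-\theta_{l,k}|=|\Theta_k(-\varphi_l)|\le e^{-k}$ near $x$, and
\[
\sum_n\chi_{n,k}=1-\prod_n(1-\theta_{n,k})=1+O(e^{-7k/8}).
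\]
In the complexified chart each $f_n$ with $n\in J$ equals the holomorphic extension of $f$ near $x$. The claim follows.

\smallskip
Now let
\[
u^\pm:=\pm\sum_{k\ge1}\Theta_k(\pm\varphi)\,(F_k-F_{k-1}).
\]
Near a point with $|\varphi|\le\frac12$ we have $|\Theta_k(\pm\varphi)|\le e^{k/8}$, while $F_k-F_{k-1}=O(e^{-7k/8})$. Near a point with $\pm\varphi>\frac12$ we have $|\Theta_k(\pm\varphi)|\le e^{-k/4}$, while $F_k-F_{k-1}=O(e^{k/8})$. In both cases the series converges uniformly on a complex neighborhood in a chart. So $u^\pm$ is analytic on $M^\pm$. On $M^+\cap M^-$ we get $u^+-u^-=\lim_kF_k=f$. On $W^\pm$ we have $|\Theta_k(\pm\varphi)|\le\frac12$. By \eqref{onW} the series converges uniformly there, and its sum is bounded by $\sum_ke^{1-k}<2$.
\end{proof}

\begin{corollary}\label{two}
Let the submanifold $M\subseteq\B_\R$ be the union of open subsets $U_1$ and $U_2$, and let $E$ be a Banach space. Then every analytic $f:U_1\cap U_2\to E$ is a difference $v_2-v_1$ of analytic mappings $v_i:U_i\to E$.
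\end{corollary}

\begin{proof}
Taking real parts, we may assume that $E$ is complex. By Corollary~\ref{sep} choose $\varphi$ with $\varphi<-2$ on $M\setminus U_2$ and $\varphi>2$ on $M\setminus U_1$. Then $\Sigma\subseteq U_1\cap U_2$, $M^-\subseteq U_1$ and $M^+\subseteq U_2$. Let $v_1$ be $u^-$ on $M^-$ and $u^+-f$ on $U_1\cap M^+$. Let $v_2$ be $u^+$ on $M^+$ and $u^-+f$ on $U_2\cap M^-$.
\end{proof}

\section{The embedding theorem}\label{s4}

Call an analytic manifold \emph{embeddable} if it embeds in some closed subspace of $c_0$. It then has an embedding with image in the open unit ball of such a space. Indeed, $G(y):=2+\sum_j(2y_j)^{2j}$ is analytic on $c_0$ with $G(y)\ge\max\{2,2\|y\|\}$, and $y\mapsto(y,1)/G(y)$ embeds $Y$ in the unit ball of $Y\times\R$.

\begin{lemma}[Alternating method]\label{alt}
Let $M=M_1\cup M_2$ be an analytic manifold, where each $M_i$ is open and is identified with a submanifold of a closed subspace $Y_i\subseteq c_0$, lying in the unit ball $\B_i$ of $(Y_i)_\C$. Let $A_1,A_2\subseteq M$ be disjoint, closed and non-empty, with $M\setminus A_2\subseteq M_1$ and $M\setminus A_1\subseteq M_2$. Then there are open sets $\Omega_i$ with $A_i\subseteq\Omega_i\subseteq\B_i$ and the following property.

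For every complex Banach space $E$ and all analytic $f_1:M\setminus A_2\to E$ and $f_2:M\setminus A_1\to E$ there is an analytic $F:M\to E$ such that, for $i=1,2$, the difference $F-f_i$ agrees near $A_i$ with a holomorphic mapping $\Omega_i\to E$ bounded by $1$.
\end{lemma}

\begin{proof}
Let $\tau:M\to[0,5]$ be continuous with $A_1=\tau^{-1}(0)$ and $A_2=\tau^{-1}(5)$. We may replace $M_1$ by $\{\tau<5\}$ and $M_2$ by $\{\tau>0\}$. By Corollary~\ref{sep} there are functions $\varphi_i$ for $M_i$ with
\begin{align*}
\varphi_1&<-2\ \text{ if }\tau\le1, & \varphi_1&>2\ \text{ if }\tau\ge2,\\
\varphi_2&<-2\ \text{ if }\tau\le3, & \varphi_2&>2\ \text{ if }\tau\ge4 .
\end{align*}
Let $\Sigma_i$, $M_i^\pm$ and $W_i^\pm$ be the associated sets from Section~\ref{s3}. Put $\Omega_1:=W_1^-$ and $\Omega_2:=W_2^+$. Consider the Banach spaces of bounded holomorphic mappings
\[
\mathcal E_1:=H^\infty(W_1^+,E),\qquad\mathcal E_2:=H^\infty(W_2^-,E).
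\]
Elements of $\mathcal E_1$ restrict to analytic mappings on $\{2<\tau<5\}\supseteq\Sigma_2$, and those of $\mathcal E_2$ to analytic mappings on $\{0<\tau<3\}\supseteq\Sigma_1$. We compare them on $N:=\{2<\tau<3\}$.

By the Cauchy estimates, evaluation is a holomorphic mapping $W_2^-\to L(\mathcal E_2,E)$. We apply Theorem~\ref{split} on $M_1$ to its restriction, with $\delta=\frac12$, and obtain operator valued mappings $U_1^\pm$. The holomorphic extension of $U_1^+$ defines a linear operator $\alpha:\mathcal E_2\to\mathcal E_1$ of norm at most $\frac12$. For $s\in\mathcal E_2$ the mapping $(\alpha s-s)|_N$ extends analytically to $\{\tau<3\}$, namely as $U_1^+s-s$ on $M_1^+\cap\{\tau<3\}$ and as $U_1^-s$ on $M_1^-$.

In the same way, Theorem~\ref{split} on $M_2$ yields mappings $U_2^\pm$ with values in $L(\mathcal E_1,E)$. The extension of $-U_2^-$ defines an operator $\beta:\mathcal E_1\to\mathcal E_2$ of norm at most $\frac12$. For $s\in\mathcal E_1$ the mapping $(s-\beta s)|_N$ extends analytically to $\{\tau>2\}$, and the extension is $U_2^+s$ on $M_2^+$.

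Finally apply Theorem~\ref{split} on $M_1$ to $f:=f_1-f_2$, with $\delta=\frac12$. The extension of $u^+$ is an element $s_0\in\mathcal E_1$ of norm at most $\frac12$. The mapping $(s_0-f)|_N$ extends analytically to $\{\tau<3\}$, and the extension is $u^-$ on $M_1^-$. Put $s:=(1-\alpha\beta)^{-1}s_0$, so that $\|s\|\le\frac23$. On $N$ we have
\[
f_1+(s_0-f)+(\alpha\beta s-\beta s)=f_2+(s-\beta s).
\]
The left-hand side extends to $\{\tau<3\}$ and the right-hand side to $\{\tau>2\}$. This defines $F$. Near $A_1$ we have $F-f_1=u^-+U_1^-\beta s$, and near $A_2$ we have $F-f_2=U_2^+s$. These extend holomorphically to $\Omega_1$ and $\Omega_2$, with bounds $\frac23$ and $\frac13$.
\end{proof}

\begin{proposition}\label{union}
An analytic manifold which is the union of two embeddable open subsets is embeddable.
\end{proposition}

\begin{proof}
Let $M=M_1\cup M_2$ be as in Lemma~\ref{alt}. We may assume that $M_1,M_2\ne M$. Let $\tau:M\to[0,1]$ be continuous with $M_1=\{\tau<1\}$ and $M_2=\{\tau>0\}$.

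Apply Lemma~\ref{alt} to $A_1=\{\tau\le\frac34\}$ and $A_2=\{\tau=1\}$. For $y\in A_1\subseteq Y_1$ let $d(y)>0$ be the distance from $y$ to the complement of $\Omega_1$. By Corollary~\ref{sep} there is an analytic function $h$ on $M_1$ with $h\ge3+4/d$ on $A_1$. Take $f_1(y):=(h(y)y,h(y))$ and $f_2:=0$, and let $(\Phi,H):M\to Y_1\times\R$ be the real part of the resulting mapping $F$. Near $A_1$ we have $\Phi=hy+\Re u$ and $H=h+\Re u_0$, where $u$ and $u_0$ are holomorphic on $\Omega_1$ and bounded by $1$. With $w(z):=u(z)-u_0(z)z$ this gives
\[
\Phi(y)=H(y)\,y+\Re w(y)\ \text{ near }A_1,\qquad H\ge2+4/d\ \text{ on }A_1 .
\]
Since $\|w\|\le2$, the Schwarz lemma shows that $\|w(y')-w(y)\|\le4\|y'-y\|/d(y)$ for $y\in A_1$ and $y'\in\Omega_1$. For $y,y'\in A_1$ we have
\[
H(y)(y-y')=\Phi(y)-\Phi(y')-\big(H(y)-H(y')\big)y'-\Re\big(w(y)-w(y')\big),
\]
and therefore
\[
2\|y-y'\|\le\|\Phi(y)-\Phi(y')\|+|H(y)-H(y')| .
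\]
So $\iota_1:=(\Phi,H)$ maps $\{\tau\le\frac34\}$ homeomorphically onto its image. At $y\in A_1$ the operator $d\Phi-y\,dH$ is the restriction to $T_yM$ of $H(y)\,\mathrm{id}+\Re w'(y)$, which is invertible on $Y_1$. As $T_yM$ is complemented in $Y_1$, the derivative of $\iota_1$ at $y$ has a left inverse.

By symmetry there is an analytic $\iota_2:M\to Y_2\times\R$ with the same two properties on $\{\tau\ge\frac14\}$. Lemma~\ref{alt} with $f_1=0$ and $f_2=3$ also gives an analytic $g:M\to\R$ with $g\le1$ on $\{\tau\le\frac13\}$ and $g\ge2$ on $\{\tau\ge\frac23\}$.

We claim that $\iota:=(\iota_1,\iota_2,g)$ is an embedding. Its derivative is left invertible everywhere. Suppose that $\iota(p_n)\to\iota(p)$. If $\tau(p)\le\frac13$, then $\tau(p_n)<\frac23$ for large $n$, because of $g$, and $p_n\to p$, because of $\iota_1$. The case $\tau(p)\ge\frac23$ is symmetric. In the remaining case $p$ lies in both $\{\tau\le\frac34\}$ and $\{\tau\ge\frac14\}$, and each $p_n$ lies in one of these sets. So again $p_n\to p$.
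\end{proof}

The following principle is standard; compare \cite{Mich}.

\begin{lemma}\label{local}
Let $\mathcal G$ be an open cover of a separable metrizable space $M$. Suppose that $\mathcal G$ is stable under passing to open subsets, under finite unions, and under countable disjoint unions. Then $M\in\mathcal G$.
\end{lemma}

\begin{proof}
Let $(p_n)_{n\ge1}$ be a locally finite continuous partition of unity with $\{p_n>0\}\in\mathcal G$, and put $\sigma:=\sum_nnp_n$. Then $V_m:=\{|\sigma-m|<1\}$ is contained in $\bigcup_{n\le m}\{p_n>0\}$, so $V_m\in\mathcal G$. The $V_m$ with even $m$ are pairwise disjoint, and so are those with odd $m$. Together they cover $M$.
\end{proof}

\begin{theorem}[Embedding]\label{embed}
Let $M$ be a separable analytic manifold modelled on a closed subspace of $c_0$. Then $M$ embeds as a closed split submanifold of a closed subspace of $c_0$.
\end{theorem}

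\begin{proof}
The embeddable open subsets of $M$ include the chart domains. They are stable under passing to open subsets and, by Proposition~\ref{union}, under finite unions. Suppose that $\iota_n:U_n\to Y_n$ are embeddings of disjoint open sets, and let $e_n$ be the unit vectors of $c_0$. Then $p\mapsto(\iota_n(p),e_n)$, for $p\in U_n$, embeds their union in $(\bigoplus_nY_n)_{c_0}\times c_0$, which is again a closed subspace of $c_0$. By Lemma~\ref{local}, $M$ is embeddable.

So let $M\subseteq\B_\R$. Since $M$ is locally closed, $R:=\overline M\setminus M$ is closed. If $R\ne\emptyset$, Corollary~\ref{sep} gives an analytic function $h\ge1/\dist(\cdot,R)$ on $M$. Then $y\mapsto(y,h(y))$ is an embedding with closed image.
\end{proof}

\begin{theorem}[Theorem B]\label{thmB}
Let $M$ be a separable analytic manifold modelled on a closed subspace of $c_0$, and let $E$ be a Banach space. Then $H^q(M,\mathcal A^E)=0$ for all $q\ge1$.
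\end{theorem}

\begin{proof}
We use induction on $q$, for all $M$ at once. Let $\xi\in H^q(M,\mathcal A^E)$, and let $\mathcal G$ consist of the open sets on which $\xi$ vanishes. This is a cover of $M$ which is stable under passing to open subsets and under disjoint unions. Let $U_1,U_2\in\mathcal G$. By the Mayer--Vietoris sequence, the restriction of $\xi$ to $U_1\cup U_2$ comes from the cokernel of
\[
H^{q-1}(U_1,\mathcal A^E)\oplus H^{q-1}(U_2,\mathcal A^E)\to H^{q-1}(U_1\cap U_2,\mathcal A^E).
\]
For $q=1$ this cokernel is zero, by Corollary~\ref{two}, because $U_1\cup U_2$ is embeddable. For $q\ge2$ it is zero by induction. So $\xi=0$, by Lemma~\ref{local}.
\end{proof}

\section{Exotic analytic structures}\label{s5}

Fix a quasianalytic Denjoy--Carleman class $\mathcal Q\supseteq C^\omega$, of Roumieu or Beurling type. The main case is $\mathcal Q=C^\omega$. We only use that two functions of class $\mathcal Q$ on an interval coincide if they have the same Taylor series at one point.

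By a \emph{$\mathcal Q$-function} on an analytic manifold we mean a smooth real function whose composite with each analytic curve is of class $\mathcal Q$. Analytic functions are $\mathcal Q$-functions. For a log-convex weight sequence, so are the functions of class $\mathcal Q$ in the sense of Kriegl, Michor and Rainer, since their mappings include the analytic ones and are stable under composition \cite[Theorem~4.11, Proposition~8.1]{KMR}.

The first lemma is classical, see \cite{Pel}. We include the short proof.

\begin{lemma}\label{count}
Let $b$ be a bounded $k$-linear form on $c_0(I)$. Then $b(e_{\gamma_1},\dots,e_{\gamma_k})\ne0$ for at most countably many $(\gamma_1,\dots,\gamma_k)\in I^k$.
\end{lemma}

\begin{proof}
Otherwise $|b(e_{\gamma_1},\dots,e_{\gamma_k})|\ge\varepsilon>0$ for a sequence of distinct tuples. Passing to a subsequence, the entries in each slot are either constant or pairwise distinct. Fixing the constant slots, we obtain a bounded $m$-linear form $b'$ on $c_0$, with $m\ge1$ and $|b'(e_n,\dots,e_n)|\ge\varepsilon$ for all $n$. Let $s_n$ be the sign of $b'(e_n,\dots,e_n)$, and let $r_n^i$ be independent random signs. The expectation of
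\[
b'\Big(\sum_{n\le N}r_n^1e_n,\dots,\sum_{n\le N}r_n^{m-1}e_n,\sum_{n\le N}s_nr_n^1\cdots r_n^{m-1}e_n\Big)
\]
is $\sum_{n\le N}|b'(e_n,\dots,e_n)|$. So $N\varepsilon\le\|b'\|$ for all $N$, a contradiction.
\end{proof}

\subsection*{A twisted atlas}
Let $I$ be uncountable and let $V$ be a Banach space with $\dens V\le|I|$. Choose $(v_\gamma)_{\gamma\in I}$ in $V$ such that each vector of some dense subset of $V$ equals $v_\gamma$ for uncountably many $\gamma$. Let
\[
f(\tau):=\sin\frac1{1-\tau}\qquad(\tau\ne1),
\]
and let $\beta\in C^\infty(\R)$ be $0$ on $(-\infty,\frac12]$ and $1$ near $1$. Then $(1-\beta)f$ extends smoothly to $\R$.

Put $P:=(0,\infty)\times c_0(I)\times V$. For finite $S\subseteq I$ define
\begin{gather*}
P_S:=\{(u,\xi,w)\in P:\xi_\gamma\ne1\text{ for all }\gamma\notin S\},\\
h_S(\xi):=\sum_{\gamma\in S}\big((1-\beta)f\big)(\xi_\gamma)\,v_\gamma-\sum_{\gamma\notin S}(\beta f)(\xi_\gamma)\,v_\gamma,\\
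\kappa_S(u,\xi,w):=(u,\xi,w+h_S(\xi)).
\end{gather*}
The sets $P_S$ are open and cover $P$. The second sum is locally finite, so $\kappa_S$ is a smooth diffeomorphism of $P_S$ onto itself. On $P_S\cap P_T$ the difference
\begin{equation}\label{coc}
h_S(\xi)-h_T(\xi)=\sum_{\gamma\in S\setminus T}f(\xi_\gamma)v_\gamma-\sum_{\gamma\in T\setminus S}f(\xi_\gamma)v_\gamma
\end{equation}
is analytic. Thus the $\kappa_S$ form an analytic atlas on $P$, compatible with the usual smooth structure. We write $\tilde P$ for this analytic manifold. On $P^0:=\{\|\xi\|<\frac12\}$ the chart $\kappa_\emptyset$ is the identity, so the analytic structure is the usual one there.

\begin{proposition}\label{fiber}
If $F$ is a $\mathcal Q$-function on $\tilde P$, then $F(u,\xi,w)$ is independent of $w$ on $P^0$.
\end{proposition}

\begin{proof}
Fix $(u,\xi,w)\in P^0$ and a vector $v$ in the chosen dense set. Apply Lemma~\ref{count} to all derivatives at $0$ of the smooth function
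\[
c_0(I)\times\R\ni(\zeta,\sigma)\mapsto F(u,\xi+\zeta,w+\sigma v).
\]
For all but countably many $\gamma$, these derivatives vanish whenever one argument is $e_\gamma$. Choose such a $\gamma$ with $v_\gamma=v$ and $\xi_\gamma=0$. For $\tau<1$ and $\sigma\in\R$ put
\begin{align*}
G(\tau,\sigma)&:=F\circ\kappa_\emptyset^{-1}(u,\xi+\tau e_\gamma,w+\sigma v)\\
&\phantom{:}=F\big(u,\xi+\tau e_\gamma,w+(\sigma+(\beta f)(\tau))v\big).
\end{align*}
The Taylor series of $G$ at $0$ does not involve $\tau$. The functions $\lambda\mapsto G(\lambda\tau,\lambda\sigma)$ and $\lambda\mapsto G(0,\lambda\sigma)$ are of class $\mathcal Q$ near $[0,1]$ and have the same Taylor series at $0$. Hence $G(\tau,\sigma)=G(0,\sigma)$. For $\tau<1$ close to $1$ this means that
\[
F(u,\xi+\tau e_\gamma,w+\sigma v)=G(0,\sigma-f(\tau)).
\]
The left-hand side converges as $\tau\to1$, whereas $f$ takes each value in $[-1,1]$ arbitrarily close to $1$. So $G(0,\cdot)$ is constant on $[\sigma-1,\sigma+1]$ for every $\sigma$. Thus $F(u,\xi,w+v)=F(u,\xi,w)$, and the assertion follows by density.
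\end{proof}

\begin{corollary}\label{nonzero}
If $I$ is uncountable and $Z$ is any Banach space, then
\[
H^1(c_0(I)\times Z,\mathcal A^\R)\ne0 .
\]
\end{corollary}

\begin{proof}
As $c_0(I)$ is an analytic retract of the product, we may assume that $Z=0$. Take $V=\R$. Then \eqref{coc} is a cocycle of analytic functions on $c_0(I)$. If its class were zero, there would be analytic $a_S$ with $h_S-h_T=a_S-a_T$. The functions $w+h_S(\xi)-a_S(\xi)$ would then define an analytic function on $\tilde P$ which depends on $w$. This contradicts Proposition~\ref{fiber}.
\end{proof}

To remove the dependence on the remaining variables we insert the twist twice, in disjoint regions.

\begin{theorem}[Exotic structures]\label{exotic}
Let $X\cong c_0(I)\times Z$, where $I$ is uncountable and $Z$ is a Banach space with $\dens Z\le|I|$. Then $X$ has an analytic atlas, modelled on $X$ and compatible with the usual smooth structure, for which every $\mathcal Q$-function is constant.
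\end{theorem}

\begin{proof}
Write $X=\R^2\times c_0(I)\times c_0(I)\times Z$, with points $(t,s,x,y,z)$, and let $V:=\R\times c_0(I)\times Z$. The open sets $O_1:=\{t>s^2\}$ and $O_2:=\{t<0\}$ are disjoint. They are mapped onto $P$ by the analytic diffeomorphisms
\[
\Psi_1:=\big(t-s^2,\,(t-s^2)x,\,(s,y,z)\big),\qquad
\Psi_2:=\big(-t,\,-ty,\,(s,x,z)\big).
\]
The set
\[
N:=\big\{(t-s^2)\|x\|<\tfrac12\text{ and }-t\|y\|<\tfrac12\big\}
\]
is open. It is connected, being star-shaped in $(x,y)$ for fixed $(t,s,z)$. It contains $X\setminus(O_1\cup O_2)$, and $N\cap O_i=\Psi_i^{-1}(P^0)$. So the identity on $N$ and the charts $\kappa_S\circ\Psi_i$ form an analytic atlas on $X$. It consists of smooth charts.

Let $F$ be a $\mathcal Q$-function for this atlas. By Proposition~\ref{fiber}, on $N\cap O_1$ it is invariant under translations of $y$ and $z$ and under the flow
\[
(t,s)\mapsto(t+2s\sigma+\sigma^2,\,s+\sigma).
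\]
On $N\cap O_2$ it is invariant under translations of $x$ and $s$.

Let $\phi_\sigma$ be one of these polynomial flows, and let $p\in N$. There is a polynomial path $c:[0,1]\to N$ which starts in the set $N\cap O_i$ where invariance is known and ends at $p$. For small $\sigma$ the path $\phi_\sigma\circ c$ also lies in $N$. The functions $F\circ\phi_\sigma\circ c$ and $F\circ c$ are of class $\mathcal Q$ and agree near $0$. So $F(\phi_\sigma p)=F(p)$ for small $\sigma$.

Thus on $N$ the derivative of $F$ vanishes in the directions $x$, $y$, $z$, $\partial_s$ and $\partial_s+2s\partial_t$. Hence $F$ is constant on $N$, say equal to $a$. By quasianalyticity along segments in charts, the interior of $\{F=a\}$ is closed. So $F=a$ on $X$.
\end{proof}

\section{The dichotomy for subspaces of $c_0(\Gamma)$}\label{s6}

The last ingredient is a known fact on $c_0(\Gamma)$, which we prove for completeness.

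\begin{lemma}\label{compl}
Let $X$ be a non-separable closed subspace of $c_0(\Gamma)$. Then $X\cong c_0(I)\times Z$ with $|I|\ge\dens X$.
\end{lemma}

\begin{proof}
Let $(b_i)_{i\in I}$ be a maximal family of disjointly supported unit vectors in $X$. Its closed span is isometric to $c_0(I)$. Choose $\gamma_i$ with $b_i(\gamma_i)=\pm1$. Then $x\mapsto\sum_ix(\gamma_i)b_i(\gamma_i)b_i$ is a bounded projection onto this span.

Put $\mathfrak m:=\max\{|I|,\aleph_0\}$, and let $A_1$ be the union of the supports of the $b_i$. Given $A_n$ with $|A_n|\le\mathfrak m$, choose a subset $D_n$ of the unit ball of $X$, with $|D_n|\le\mathfrak m$, whose restrictions to $A_n$ are dense among all restrictions of that ball. Let $A_{n+1}$ be the union of $A_n$ and the supports of the elements of $D_n$. Put $A:=\bigcup_nA_n$.

For $x$ in the unit ball of $X$ choose $d_n\in D_n$ with $|x-d_n|<1/n$ on $A_n$. Then $d_n\to1_Ax$ pointwise and boundedly, hence weakly. So $1_Ax\in X$, and $x-1_Ax=0$ by maximality. Therefore $X\subseteq c_0(A)$ and $\dens X\le\mathfrak m$. Since $X$ is not separable, $\mathfrak m=|I|$.
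\end{proof}

\begin{theorem}\label{main}
For a non-zero closed subspace $X$ of $c_0(\Gamma)$ the following are equivalent:
\begin{enumerate}
\item $X$ is separable.
\item Every connected analytic manifold modelled on $X$ embeds as a closed split submanifold of a Banach space.
\item Every connected analytic manifold modelled on $X$ has a non-constant analytic function.
\item $H^q(M,\mathcal A^E)=0$ for every analytic manifold $M$ modelled on $X$, every Banach space $E$, and all $q\ge1$.
\item $H^1(X,\mathcal A^\R)=0$.
\end{enumerate}
If these conditions fail, then the smooth manifold $X$ has a compatible analytic structure which is not isomorphic to the usual one.
\end{theorem}

\begin{proof}
A separable $X$ is a subspace of $c_0$, and a connected metrizable space which is locally separable is separable. So (1) implies (2) and (4), by Theorems~\ref{embed} and~\ref{thmB} applied to each component. Clearly (2) implies (3), and (4) implies (5). If $X$ is not separable, then Lemma~\ref{compl} applies. Now (3) fails by Theorem~\ref{exotic}, and (5) fails by Corollary~\ref{nonzero}. The structure of Theorem~\ref{exotic} has only constant analytic functions, so it is not isomorphic to the usual one.
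\end{proof}

\begin{remarks}
(1) The manifold of Theorem~\ref{exotic} admits no non-constant analytic mapping into any Hausdorff locally convex space, as one sees by composing with linear functionals. Yet for $X\subseteq c_0(\Gamma)$ it is smoothly diffeomorphic to a Banach space with smooth partitions of unity.

(2) Sections \ref{s2}--\ref{s4} use the coordinates of $c_0$ only in the two series $q$ and $G$. They remain valid for closed subspaces of $c_0(\mathbb N,\ell^2)$, if the square of a coordinate is read as the complex bilinear extension of the inner product. This covers $\ell^2$ as well.

(3) By Corollary~\ref{sep}, the method requires an analytic function which separates a point from the complement of a ball. It therefore says nothing about arbitrary separable Banach spaces.
\end{remarks}

\end{document}
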